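\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
{\Large\bf Limits on mixing with an arbitrary number\\[0.2cm] of quark singlets}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Limits on top couplings in models with vector-like singlets are usually obtained
for one new quark, or by scanning over a few. We derive analytic limits valid for
any number of singlets of both charges, with arbitrary flavour structure and CP
phases. For up singlets we find the exact minimum of the one-loop $T$ parameter
at fixed $Z$ couplings of the known quarks, and show that sharing the mixing among
many states never weakens the one-singlet limit. Down singlets do weaken it, and
we bound this effect independently of their number and masses. With present data,
and new $Q=2/3$ quarks heavier than 1.5 TeV, perturbative singlet models must have
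$|V_{tb}|\geq 0.990$, a $Ztt$ coupling $X_{tt}\geq 0.986$ and
$\mathrm{Br}(t\to Zu,Zc)\leq 2.7\times 10^{-5}$. Without down singlets these
figures become $0.994$, $0.992$ and $1.6\times 10^{-5}$.
\end{abstract}

\section{Introduction}

The weak couplings of the top quark have been measured with an accuracy of a few
per cent at best. The far more precise values usually quoted rely on the unitarity
of the $3\times3$ Cabibbo-Kobayashi-Maskawa (CKM) matrix. Vector-like quark
singlets are the simplest addition to the Standard Model (SM) that breaks this
unitarity \cite{roadmap}. The theories that predict them often contain one per
family, or a whole tower, so one would like to know how far the top couplings can
move when the number of singlets is left open.

Aguilar-Saavedra \cite{AS} found the allowed ranges numerically for one or two
singlets of the same charge. With an up singlet, $|V_{tb}|$ could be as low as
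$0.58$ for a mass of 200 GeV and $0.977$ for 600 GeV, the limit being set by the
oblique parameter $T$. A second singlet made little difference in the scan. Later
work has updated the limits for one new multiplet \cite{DF,handbook,BBN,CKKM}.

Less is known about larger spectra. Top singlets are known to give a positive
contribution to $T$ \cite{DF,CPSW}, and the effect of adding a bottom partner was
examined in specific models in Ref.~\cite{PS}. Dery \cite{Dery} has recently
estimated the effect of $N$ up singlets by adding their separate contributions,
in which case the term that grows with the heavy mass is diluted by $1/N$.
Albergaria {\em et al.} \cite{ABBBS} have scanned models with up to five singlets.
They find that flavour observables allow very large violations of unitarity when
both charges are present. We know of no limit on the top couplings that has been
shown to hold for the whole class of models.

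We go beyond these analyses in three respects.
({\em i\/}) For any number of up singlets, we give the necessary and sufficient
condition for a set of $Z$ couplings of $u,c,t$ to be compatible with a given
one-loop value of $T$ and a given lower limit on the new masses. It explains the
two-singlet finding of Ref.~\cite{AS} for $V_{tb}$ and $X_{tt}$, and shows that
the $1/N$ dilution does not occur.
({\em ii\/}) With singlets of both charges the one-singlet limit fails. We prove
an inequality that replaces it and is optimal within 4\% at our reference point.
({\em iii\/}) We deduce limits on the charged and neutral top couplings which use
no flavour-changing neutral (FCN) process, so that cancellations in meson
amplitudes cannot evade them.

The inequalities in ({\em i\/}) and ({\em ii\/}) are exact at one loop, to all
orders in the mixing, with the five light quarks taken massless. The further
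approximations needed to turn them into numbers are stated where they are used.
All numbers come from closed formulae, without a scan or a fit.

Section~\ref{sec:2} fixes the notation and Section~\ref{sec:3} lists the direct
limits. The inequalities are derived in Section~\ref{sec:4}, and meson observables
are discussed in Section~\ref{sec:5}. Sections~\ref{sec:6} and \ref{sec:7} contain
the numerical results and the conclusions. The inputs are in
Appendix~\ref{ap:1}, and the small effects of $S$ and $U$ are bounded in
Appendix~\ref{ap:2}.

\section{Description of the models}
\label{sec:2}

We add $n_u$ singlets of charge $2/3$ and $n_d$ of charge $-1/3$ to the SM. The new
mass eigenstates are generically called $T$ and $B$. The weak interactions are
\begin{align}
\mathcal{L}_W &= -\frac{g}{\sqrt2}\,\bar u_L\gamma^\mu V d_L\,W^+_\mu+\mathrm{h.c.}\,,
\nonumber\\
\mathcal{L}_Z &= -\frac{g}{2c_W}\left(\bar u_L\gamma^\mu X^u u_L
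-\bar d_L\gamma^\mu X^d d_L-2s_W^2J^\mu_\mathrm{EM}\right)Z_\mu\,.
\end{align}
Let $a_\alpha\in\mathbb{C}^3$ contain the components of the left-handed up-type
eigenstate $\alpha$ along the three weak doublets, and let $b_\sigma$ do the same
for the down-type eigenstate $\sigma$. Then
\begin{equation}
V_{\alpha\sigma}=a_\alpha^\dagger b_\sigma\,,\quad
X^u_{\alpha\beta}=a_\alpha^\dagger a_\beta\,,\quad
X^d_{\sigma\rho}=b_\sigma^\dagger b_\rho\,,\quad
\sum_\alpha a_\alpha a_\alpha^\dagger=\sum_\sigma b_\sigma b_\sigma^\dagger=1\,.
\label{ec:compl}
\end{equation}
Conversely, any vectors obeying the last two relations, with any masses, define a
model. In each sector they form three orthonormal rows, which can be completed to
a unitary matrix $\mathcal U$. The mass matrix $\mathcal U\,\mathrm{diag}(m)$ is
then produced by Yukawa couplings $Y_{u,d}\,v/\sqrt2$ in its first three rows and
by gauge-invariant masses in the others.

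For the known quarks we form the $3\times3$ matrices $A_u=(a_u,a_c,a_t)$ and
$A_d=(b_d,b_s,b_b)$, and define
\begin{gather}
E^u=1-A_u^\dagger A_u\,,\qquad P_u=1-A_uA_u^\dagger=\sum_T a_Ta_T^\dagger\,,
\nonumber\\
E^d=1-A_d^\dagger A_d\,,\qquad P_d=1-A_dA_d^\dagger=\sum_B b_Bb_B^\dagger\,.
\end{gather}
The matrices $E^q$ are the deviations of the $Z$ couplings from the SM. Since
$E^q$ and $P_q$ have the same eigenvalues, $0\leq E^q\leq1$. (A matrix inequality
means that the difference is positive semidefinite.) Dropping obvious
superscripts, we write
\begin{gather}
\eta_q=1-X_{qq}\,,\qquad \eta_U=\eta_u+\eta_c\,,\qquad
\eta_D=\eta_d+\eta_s+\eta_b=\Tr P_d\,,\nonumber\\
\xi=|X_{ut}|^2+|X_{ct}|^2\,,\qquad
\delta_B=\frac{1}{X_{tt}}\sum_B|V_{tB}|^2\leq\eta_D\,.
\end{gather}
Positivity of $E^u$ gives the familiar relation \cite{AS}
\begin{equation}
\xi\leq\eta_U\,\eta_t\,.
\label{ec:xi}
\end{equation}

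Two more relations will be needed. Let $\hat V=A_u^\dagger A_d$ be the $3\times3$
CKM block. Its non-unitarity is
$N\equiv1-\hat V\hat V^\dagger=E^u+A_u^\dagger P_dA_u\geq0$. Using
$a_ua_u^\dagger+a_ca_c^\dagger\leq1$ we obtain
\begin{gather}
N_{uu}+N_{cc}\leq\eta_U+\eta_D\,,\qquad N_{tt}\leq\eta_t+\delta_B\,,\nonumber\\
|N_{ut}|^2+|N_{ct}|^2\leq(\eta_U+\eta_D)(\eta_t+\delta_B)\,.
\label{ec:N}
\end{gather}
Next, $(\hat VE^d\hat V^\dagger)_{tt}=a_t^\dagger(1-P_d)P_d\,a_t
\geq(1-\eta_D)X_{tt}\delta_B$. Positivity of $E^d$ bounds the left-hand side by
$(\sum_{\sigma=d,s,b}|V_{t\sigma}|\sqrt{\eta_\sigma})^2$. Since
$|V_{tb}|^2\leq X_{tt}$,
\begin{equation}
\delta_B\leq\frac{\left(\sqrt{\eta_b}+\vartheta\sqrt{\eta_D-\eta_b}\right)^2}{1-\eta_D}\,,
\qquad \vartheta^2\equiv\frac{|V_{td}|^2+|V_{ts}|^2}{X_{tt}}\,.
\label{ec:dB}
\end{equation}

\section{Direct limits}
\label{sec:3}

Pair production excludes $m_T<1.48$ TeV for decays to the third generation
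\cite{CMS}, and singlet masses below about 1.15 TeV for decays to light quarks
\cite{ATLAS}. In the numerical evaluations we take all new quarks heavier than
1 TeV. Throughout, $M>m_t$ denotes a lower limit on the masses of the new
{\em up-type} quarks.

Single top production gives $|V_{tb}|=1.010\pm0.027$ \cite{PDG}, from which we
only need $\eta_t<0.4$. Tree-level $B$ decays give
$|V_{cb}|=0.0411\pm0.0012$ and $|V_{ub}|=(3.82\pm0.20)\times10^{-3}$ \cite{PDG}, so
the vector $c=(V_{ub},V_{cb})^\mathsf{T}$ has $|c|\leq0.0437$ at $2\sigma$. If
$V_C$ is the $2\times2$ Cabibbo block, the definition of $N$ implies
\begin{equation}
\begin{pmatrix}V_{td}^*\\V_{ts}^*\end{pmatrix}
=-V_C^{-1}c\,V_{tb}^*-V_C^{-1}\begin{pmatrix}N_{ut}\\N_{ct}\end{pmatrix},
\qquad V_CV_C^\dagger\geq1-\eta_U-\eta_D-|c|^2\,.
\label{ec:row}
\end{equation}
The first term is the usual prediction from unitarity. The length of the second,
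which we call $\Delta V_t$, is limited by Eq.~(\ref{ec:N}).

\section{Limits from precision electroweak data}
\label{sec:4}

\subsection{The $T$ parameter}

For any number of singlets, the one-loop quark contribution to $T$ is \cite{LS}
\begin{gather}
\alpha T_\mathrm{quarks}=\frac{3G_F}{8\sqrt2\pi^2}\,J\,,\nonumber\\
J=\sum_{\alpha,\sigma}|V_{\alpha\sigma}|^2\theta_{\alpha\sigma}
-\frac12\sum_{\alpha,\beta}|X^u_{\alpha\beta}|^2\theta_{\alpha\beta}
-\frac12\sum_{\sigma,\rho}|X^d_{\sigma\rho}|^2\theta_{\sigma\rho}\,,\nonumber\\
\theta_{ij}=m_i^2+m_j^2-\frac{2m_i^2m_j^2}{m_i^2-m_j^2}\log\frac{m_i^2}{m_j^2}\,.
\label{ec:LS}
\end{gather}
With massless $u,d,s,c,b$ the SM value is $J=m_t^2$. We write the new contribution
as
\begin{equation}
\alpha T=\rho_t\,\tau\,,\qquad \tau=\frac{J}{m_t^2}-1\,,\qquad
\rho_t=\frac{3G_Fm_t^2}{8\sqrt2\pi^2}\,.
\end{equation}

Equation~(\ref{ec:LS}) contains large terms of both signs. To control them, let
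$f_i(s)=m_i^2/(m_i^2+s)$, which lies between 0 and 1 and increases with the mass.
Elementary integration gives
\begin{equation}
\int_0^\infty f_if_j\,ds=\frac{m_i^2m_j^2}{m_i^2-m_j^2}\log\frac{m_i^2}{m_j^2}\,,
\qquad \theta_{ij}=\int_0^\infty(f_i-f_j)^2\,ds\,.
\label{ec:int}
\end{equation}
Introduce the positive semidefinite $3\times3$ matrices
\begin{equation}
G_u(s)=\sum_\alpha f_\alpha\,a_\alpha a_\alpha^\dagger\,,\qquad
G_d(s)=\sum_\sigma f_\sigma\,b_\sigma b_\sigma^\dagger\,.
\end{equation}
By Eq.~(\ref{ec:compl}),
$\sum_\sigma|V_{\alpha\sigma}|^2=\sum_\beta|X^u_{\alpha\beta}|^2=X^u_{\alpha\alpha}$,
and likewise in the down sector. Hence
\begin{align}
\sum_{\alpha,\sigma}|V_{\alpha\sigma}|^2(f_\alpha-f_\sigma)^2
&=\sum_\alpha X^u_{\alpha\alpha}f_\alpha^2+\sum_\sigma X^d_{\sigma\sigma}f_\sigma^2
-2\,\Tr G_uG_d\,,\nonumber\\
\frac12\sum_{\alpha,\beta}|X^u_{\alpha\beta}|^2(f_\alpha-f_\beta)^2
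&=\sum_\alpha X^u_{\alpha\alpha}f_\alpha^2-\Tr G_u^2\,.
\end{align}
Subtracting the second line and its down-type analogue from the first,
\begin{equation}
J=\int_0^\infty ds\;\Tr\!\left[G_u(s)-G_d(s)\right]^2\,.
\label{ec:master}
\end{equation}
The positivity of fermion contributions to the $\rho$ parameter is an old result
\cite{EJV}, and related integrals appear for a doublet with momentum-dependent
masses \cite{BL}. The advantage of Eq.~(\ref{ec:master}) is that the whole spectrum
enters through two $3\times3$ matrices, each increasing with every mass. They can
be bounded without knowing $n_u$ or $n_d$.

\subsubsection{Up singlets}

For $n_d=0$ we have $G_d=0$. Let $f_M=M^2/(M^2+s)$. As all $m_T\geq M$,
\begin{equation}
G_u\geq G_0\equiv f_t\,a_ta_t^\dagger+f_MP_u\geq0\,.
\end{equation}
The trace of a product of two positive semidefinite matrices is non-negative, so
\begin{equation}
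\Tr G_u^2-\Tr G_0^2=\Tr(G_u-G_0)^2+2\,\Tr[G_0(G_u-G_0)]\geq0\,.
\label{ec:mono}
\end{equation}
The quantity $\Tr G_0^2$ depends on the mixing only through $E^u$. Indeed,
$a_t^\dagger a_t=1-\eta_t$, while $A_u^\dagger P_uA_u=E^u-(E^u)^2$ and
$\Tr P_u^2=\Tr(E^u)^2$ give
\begin{equation}
a_t^\dagger P_u\,a_t=\eta_t-\eta_t^2-\xi\,,\qquad
\Tr P_u^2=\eta_t^2+2\xi+\eta_u^2+\eta_c^2+2|X_{uc}|^2\,.
\end{equation}
Put $r=M^2/m_t^2$ and $\ell(r)=r\log r/(r-1)$. Integrating with
Eq.~(\ref{ec:int}), we arrive at our first result,
\begin{equation}
\boxed{\;\tau\geq\tau_1(\eta_t,r)+2\,[r-\ell(r)]\,\xi
+r\left(\eta_u^2+\eta_c^2+2|X_{uc}|^2\right)\;}
\label{ec:res1}
\end{equation}
where
\begin{equation}
\tau_1(\eta,r)=2\eta\,[\ell(r)-1]+\eta^2\,[r+1-2\ell(r)]
\label{ec:tau1}
\end{equation}
is the known contribution of one singlet of mass $M$ mixing only with the top
\cite{DF}. For $r>1$ we have $1<\ell<(r+1)/2<r$. Every term in
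Eqs.~(\ref{ec:res1}) and (\ref{ec:tau1}) is therefore non-negative, and
$\tau\geq\tau_1(\eta_t,r)$ in all models with up singlets.

This inequality cannot be improved. By Eq.~(\ref{ec:mono}), equality holds if and
only if every new quark with $a_T\neq0$ has mass $M$. Given any nonzero $E^u$ with
$0\leq E^u\leq1$, take $A_u=(1-E^u)^{1/2}$ and three singlets of mass $M$ whose
vectors $a_T$ are the columns of $(E^u)^{1/2}$. These satisfy
Eq.~(\ref{ec:compl}) and give equality. Raising their common mass increases $\tau$
continuously and without limit. Thus, at one loop, {\em a model with given
$E^u\neq0$ and $\tau$, and no new quark below $M$, exists if and only if
Eq.~(\ref{ec:res1}) holds}.

In particular, nothing is gained by spreading the mixing. For states mixing only
with the top, with $|a_{T_i}|^2=s_i^2$, the purely heavy part of $J$ is
\begin{equation}
\sum_{i,j}s_i^2s_j^2\int_0^\infty f_if_j\,ds\geq\Big(\sum_is_i^2\Big)^2M^2\,.
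\end{equation}
The additive estimate of Ref.~\cite{Dery} retains the terms with $i=j$. Those with
$i\neq j$ are of the same order and undo the $1/N$ dilution.

\subsubsection{Up and down singlets}

For $n_d\neq0$, $G_d$ can cancel part of $G_u$. We limit this effect by projecting
on the unit vector $e=a_t/\sqrt{X_{tt}}$. In
\begin{equation}
e^\dagger G_u\,e=\sum_\alpha\frac{|X_{t\alpha}|^2}{X_{tt}}\,f_\alpha
\label{ec:proj}
\end{equation}
the weights add up to one. The top carries $1-\eta_t$, the quarks $u,c$ carry
$\xi/X_{tt}$, and the new quarks carry $\eta_t-\xi/X_{tt}$. Using $f_T\geq f_M$ and
$f_M,f_B\leq1$,
\begin{equation}
e^\dagger G_u\,e\geq(1-\eta_t)f_t+\eta_tf_M-\frac{\xi}{X_{tt}}\,,\qquad
e^\dagger G_d\,e\leq e^\dagger P_d\,e=\delta_B\,.
\end{equation}
With $z=s/m_t^2$, define
\begin{equation}
h(z)=\frac{1-\eta_t}{1+z}+\frac{\eta_t\,r}{r+z}\,,\qquad
\delta=\delta_B+\frac{\xi}{X_{tt}}\,,
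\label{ec:delta}
\end{equation}
so that $e^\dagger(G_u-G_d)e\geq h-\delta$. Every Hermitian matrix $Z$ satisfies
$\Tr Z^2\geq(e^\dagger Ze)^2$. Applying this in Eq.~(\ref{ec:master}) wherever
$h\geq\delta$, and discarding the rest of the integral, we obtain our second
result,
\begin{equation}
\boxed{\;1+\tau\geq F(\eta_t,r,\delta)\equiv
\int_0^\infty dz\,\big[\max\{h(z)-\delta,\,0\}\big]^2\;}
\label{ec:res2}
\end{equation}
No assumption on the number or the masses of the down singlets has been made.

The function $F$ increases with $\eta_t$ and $r$, decreases with $\delta$, and
equals $1+\tau_1$ at $\delta=0$. Since $h$ is decreasing, any $\Lambda$ with
$h(\Lambda)\geq\delta$ gives $F\geq F_\Lambda\equiv\int_0^\Lambda(h-\delta)^2dz$,
with equality if $h(\Lambda)=\delta$. Explicitly,
\begin{align}
F_\Lambda={}&\frac{(1-\eta_t)^2\Lambda}{1+\Lambda}+\frac{\eta_t^2\,r\Lambda}{r+\Lambda}
+\frac{2\eta_t(1-\eta_t)\,r}{r-1}\log\frac{r(1+\Lambda)}{r+\Lambda}\nonumber\\
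&-2\delta\left[(1-\eta_t)\log(1+\Lambda)+\eta_t\,r\log\left(1+\frac\Lambda r\right)\right]
+\delta^2\Lambda\,.
\label{ec:FL}
\end{align}

Two further statements follow. First, setting $\eta_t=0$ in $F$ gives a floor for
$T$ that is independent of the new masses,
\begin{equation}
\tau\geq-2\delta\log(1/\delta)-\delta^2\,.
\label{ec:floor}
\end{equation}
Second, the limit applies to each upper part of the spectrum. Choose $\mu\geq M$,
and in Eq.~(\ref{ec:proj}) replace $f_T$ by $f_\mu$ if $m_T\geq\mu$ and by $f_t$
otherwise. The same steps give Eq.~(\ref{ec:res2}) with
\begin{equation}
r\to\frac{\mu^2}{m_t^2}\,,\qquad
\eta_t\to\sum_{m_T\geq\mu}\frac{|X_{tT}|^2}{X_{tt}}\,.
\label{ec:tail}
\end{equation}

To test the sharpness of Eq.~(\ref{ec:res2}) we will use the model with one $T$ of
mass $M$ and one $B$, both mixing only with the third generation. For it,
Eq.~(\ref{ec:master}) gives, with $r_B=m_B^2/m_t^2$,
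\begin{equation}
\tau=\tau_1(\eta_t,r)-2\delta\left[(1-\eta_t)\,\ell(r_B)+\eta_t\,r\,\ell(r_B/r)\right]
+\delta^2r_B\,.
\label{ec:TB}
\end{equation}

\subsection{The $W$ mass}

Tree-level changes of the quark couplings do not affect $M_W$, which makes it a
convenient measure of $\tau$. Its shift is \cite{PT}
\begin{equation}
\delta M_W=\frac{\alpha M_W}{2(c_W^2-s_W^2)}
\left[c_W^2T-\frac S2+\frac{c_W^2-s_W^2}{4s_W^2}\,U\right]
=476~\mathrm{MeV}\times\tau+\delta_{SU}\,.
\label{ec:MW}
\end{equation}
In Appendix~\ref{ap:2} we show, to first order in the mixing and for perturbative
Yukawa couplings, that $S\geq0$ and that $\delta_{SU}$ can lower $M_W$ by a few MeV
at most. The effective weak angle then obeys
$\delta s^2\geq-s_W^2c_W^2\rho_t\tau/(c_W^2-s_W^2)=-2.7\times10^{-3}\,\tau$.

\subsection{$R_\ell$ and $R_b$}

The $Z$ widths are a standard probe of light-quark mixing \cite{LL,BB}. Here the
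important point is that all singlets move them in the same direction. Summed over
final states, including flavour-changing ones, the left-handed part of the hadronic
width is proportional to $\sum_i(c_i-x_i)^2$. The $x_i$ are the eigenvalues of the
$uc$ block of $E^u$, with $c_i=1-\frac43s_W^2=0.691$, and those of $E^d$, with
$c_i=1-\frac23s_W^2=0.846$. As $0\leq x_i\leq1$, each term lies below its SM value
by $x_i(2c_i-x_i)\geq0.38\,x_i$. There is thus no solution with large mixing, and
we may linearise:
\begin{align}
\frac{\delta R_\ell}{R_\ell}&=-0.411\,\eta_U-0.503\,\eta_D-0.84\,\delta s^2\,,
\nonumber\\
\frac{\delta(R_bR_\ell)}{R_bR_\ell}&=-2.29\,\eta_b-0.66\,\delta s^2\,.
\label{ec:R}
\end{align}
We use $R_bR_\ell=\Gamma_b/\Gamma_\ell$ because, unlike $R_b$, it cannot be
restored to its SM value by mixing the other quarks.

Up-type quarks also correct the $Z$ vertex of a down quark $\sigma$ at one loop.
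The terms of highest order in the quark masses \cite{Bamert,AS} act as an addition
to $\eta_\sigma$ equal to
\begin{equation}
\frac{G_F}{4\sqrt2\pi^2}\int_0^\infty ds\;b_\sigma^\dagger G_u^2\,b_\sigma
\label{ec:vertex}
\end{equation}
minus its SM value. Neglecting down mixing inside the loop, the sum over
$\sigma=d,s,b$ involves $\int\Tr G_u^2\,ds$, and the addition is positive by
Eq.~(\ref{ec:res1}). Up to CKM-suppressed terms, the same holds for $b$ alone by
Eq.~(\ref{ec:proj}). We omit this correction, which makes the limits conservative.

\section{FCN processes at low energies}
\label{sec:5}

We do not impose meson constraints. They involve complex sums such as
$\sum_TV_{Ts}^*V_{Tb}f_T$, in which different singlets can cancel.

For up singlets they would not improve the limit on $\eta_t$ anyway. Consider one
singlet aligned with the $b$ quark, $a_T=\sqrt{\eta_0}\,b_b$, as in
Ref.~\cite{Dery}. It has $\eta_t\simeq0.998\,\eta_0$, and for the mixings of
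interest its $\tau$ exceeds $\tau_1$ by well under one per cent. All products
$V_{T\sigma}^*V_{T\rho}$ with $\sigma\neq\rho$ vanish, so the unitarity triangles
of the $K$, $B$ and $B_s$ systems close. Boxes and photon and gluon penguins keep
their SM form. The $Z$ penguin changes through the off-diagonal version of
Eq.~(\ref{ec:vertex}) \cite{Nardi}. For $b\to s$, the leading shift of the
Inami-Lim function is $\delta C_0\simeq m_t^2\eta_0(\ell-1)/(8M_W^2)$. With
$\eta_0=0.008$ and $M=1.5$ TeV this is $0.014$, or 1.5\% of the
$B_s\to\mu^+\mu^-$ amplitude. Kaon data constrain this direction only at
$\eta_0\sim0.1$ \cite{Dery}.

The case of $\xi$ is different. Meson data do reduce its range in specific models.
For instance, Ref.~\cite{CKKM} finds $\mathrm{Br}(t\to Zc)$ up to about
$2\times10^{-6}$ with one singlet. Our limits on FCN top decays cover all singlet
models, but we do not claim that they can be reached.

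\section{Results}
\label{sec:6}

We require that:
\begin{itemize}
\item $M_W$, $R_\ell$ and $R_bR_\ell$ are each within $2\sigma$ of experiment.
We take the values in Table~\ref{tab:1}, adding errors in quadrature.
\item The Yukawa couplings are perturbative, $\Tr Y_qY_q^\dagger\leq4\pi$ for
$q=u,d$. Besides justifying a one-loop treatment, this is used only to bound
$\delta_{SU}$.
\end{itemize}

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccc}
\hline\hline
 & Measurement & SM prediction\\
\hline
$M_W$ (GeV) & $80.3625\pm0.0077$ & $80.3558\pm0.0061$\\
$R_\ell$ & $20.767\pm0.025$ & $20.748\pm0.008$\\
$R_b$ & $0.21629\pm0.00066$ & $0.21588\pm0.00009$\\
\hline\hline
\end{tabular}
\caption{Measurements and indirect SM determinations, from Ref.~\cite{Gfitter}.
The $M_W$ average excludes the CDF result.\label{tab:1}}
\end{center}
\end{table}

The first condition gives $\delta M_W\leq26.3$ MeV,
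$\delta R_\ell/R_\ell\geq-1.61\times10^{-3}$ and
$\delta(R_bR_\ell)/(R_bR_\ell)\geq-3.86\times10^{-3}$.
Equations~(\ref{ec:MW}) and (\ref{ec:R}) are weakly coupled through $\delta s^2$
and $\delta_{SU}$. Solving them together with Eq.~(\ref{ec:SUbound}), we get
\begin{equation}
\tau\leq0.065\,,\qquad 0.411\,\eta_U+0.503\,\eta_D\leq1.76\times10^{-3}\,,\qquad
\eta_b\leq1.74\times10^{-3}\,,
\label{ec:data}
\end{equation}
and $\tau\leq0.060$ if $n_d=0$. In particular
$\eta_U+\eta_D\leq4.3\times10^{-3}$ and $\eta_D\leq3.5\times10^{-3}$, and
$\|V_C^{-1}\|\leq1.004$ in Eq.~(\ref{ec:row}). Higher-order corrections to the new
contributions are not included. Changing from the running to the pole top mass
suggests that they affect the limits on $\eta_t$ at the 10\% level.

\subsection{Mixing with up singlets}

Solving $\tau_1(\eta_t,r)=0.060$ gives the third column of Table~\ref{tab:2}, valid
for any $n_u$. The fourth column shows the weaker limit that the large-$N$ estimate
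of Ref.~\cite{Dery} would give with the same data. At $M=1.5$ TeV, one singlet with
$\eta_t=0.0072$ meets all our criteria. The gap between this value and the limit
$0.0079$ is due only to the allowance for $\delta_{SU}$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{cc|cc|ccc}
\hline\hline
 & & \multicolumn{2}{c|}{$n_d=0$} & \multicolumn{3}{c}{any $n_u$, $n_d$}\\
$M$ (TeV) & $r$ & limit & additive & limit & $\Lambda$ & $F_\Lambda-1$\\
\hline
1   & 37.82 & 0.0104 & 0.0114 & 0.0170 & 700  & 0.066\\
1.5 & 85.10 & 0.0079 & 0.0087 & 0.0133 & 900  & 0.066\\
3   & 340.4 & 0.0053 & 0.0062 & 0.0096 & 1600 & 0.066\\
5   & 945.6 & 0.0040 & 0.0051 & 0.0079 & 2900 & 0.067\\
\hline\hline
\end{tabular}
\caption{Upper limits on $\eta_t=1-X_{tt}$. The last column is Eq.~(\ref{ec:FL}) at
the quoted limit, with $\delta=2.1\times10^{-3}$.\label{tab:2}}
\end{center}
\end{table}

\subsection{Mixing with singlets of both charges}

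To use Eq.~(\ref{ec:res2}) we need an upper limit on $\delta$, which we obtain in
two steps. Since $\eta_t<0.4$, Eqs.~(\ref{ec:xi}), (\ref{ec:delta}) and
(\ref{ec:data}) give
$\delta\leq\eta_D+\frac23\eta_U\leq3.5\times10^{-3}$. With this $\delta$,
$M=1$ TeV, $\eta_t=0.021$ and $\Lambda=470$, Eq.~(\ref{ec:FL}) gives
$F_\Lambda-1=0.071$, which is excluded. By the monotonicity of $F$,
$\eta_t<0.021$ for all $M\geq1$ TeV.

Equations~(\ref{ec:N}) and (\ref{ec:row}) now give
$\vartheta\leq1.004\,(0.0437+0.0104)<0.055$. Inserting this in Eq.~(\ref{ec:dB}),
and using Eq.~(\ref{ec:xi}) again,
\begin{equation}
\delta_B\leq2.0\times10^{-3}\,,\qquad \xi/X_{tt}\leq1.0\times10^{-4}\,,\qquad
\delta\leq2.1\times10^{-3}\,.
\end{equation}
The resulting limits are in the fifth column of Table~\ref{tab:2}. In each row
$h(\Lambda)>\delta$ and $F_\Lambda-1>0.065$, so the quoted $\eta_t$ and all larger
values are excluded. By Eq.~(\ref{ec:tail}), each entry also bounds the total
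mixing of the top with the states above that mass, whatever other singlets lie
between 1 TeV and it. Equation~(\ref{ec:floor}) gives $\tau\geq-0.026$.

Little is lost in Eq.~(\ref{ec:res2}). For $M=1.5$ TeV,
$\delta=2.1\times10^{-3}$, $m_B=7$ TeV and $\eta_t=0.0128$, Eq.~(\ref{ec:TB}) gives
$\tau=0.064$. Given our limits on $\tau$ and $\delta$, the maximum of $\eta_t$ over
all singlet models therefore lies between $0.0128$ and $0.0133$.

The limits on $\tau$ and $\delta$ are themselves conservative, but down singlets do
enlarge the allowed range. Take $M=1.5$ TeV, $m_B=9$ TeV, $\eta_t=0.0095$ and
$\delta=\eta_b=10^{-3}$. Then $\tau=0.055$ and $\delta M_W=25$ MeV. The vertex
correction in Eq.~(\ref{ec:vertex}) adds $0.4\times10^{-3}$ to $\eta_b$, so all the
criteria are met. This model exceeds the limit for up singlets by 20\%.

\subsection{CKM elements and FCN top decays}

The limit on $\Delta V_t$ follows from Eqs.~(\ref{ec:N}) and (\ref{ec:row}), and
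the one on $V_{tb}$ from $|V_{tb}|^2=1-N_{tt}-|V_{td}|^2-|V_{ts}|^2$. For the FCN
decays we insert Eq.~(\ref{ec:xi}) in the tree-level rates summed over $q=u,c$,
\begin{align}
\mathrm{Br}(t\to Zq)&\simeq\frac{\xi}{2|V_{tb}|^2}\,
\frac{(1-y_Z)^2(1+2y_Z)}{(1-y_W)^2(1+2y_W)}=0.46\,\frac{\xi}{|V_{tb}|^2}\,,
\nonumber\\
\mathrm{Br}(t\to Hq)&\simeq\frac{\xi}{2|V_{tb}|^2}\,
\frac{(1-y_H)^2}{(1-y_W)^2(1+2y_W)}=0.128\,\frac{\xi}{|V_{tb}|^2}\,,
\end{align}
where $y_i=M_i^2/m_t^2$. The results are collected in Table~\ref{tab:3}.

Equation~(\ref{ec:N}) also limits the combined unitarity deficit of the first two
rows to $4.3\times10^{-3}$. This leaves room for the first-row deficit
$(1.6\pm0.7)\times10^{-3}$ considered in Ref.~\cite{ABBBS}. It excludes the
second-row deficit $N_{cc}\simeq0.03$ which that work seeks to reproduce with up to
five singlets. In any singlet model, such a value would lower $R_\ell$ by about
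ten standard deviations or more.

\section{Conclusions}
\label{sec:7}

We have shown that the top couplings can be bounded without specifying how many
quark singlets exist or how they mix. For up singlets, Eq.~(\ref{ec:res1})
describes exactly the region allowed by the one-loop $T$ parameter, and the largest
departure of $X_{tt}$ from unity is already obtained with one singlet at the lowest
permitted mass. With both charges the one-singlet limit can be exceeded, but only
up to Eq.~(\ref{ec:res2}). The reason is that the $Z$ widths restrict the total
mixing of the down singlets, and no choice of masses can make $G_d$ larger than
this mixing.

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccc}
\hline\hline
Quantity & any $n_u$, $n_d=0$ & any $n_u$, $n_d$\\
\hline
$X_{tt}$ & $\geq0.992$ & $\geq0.986$\\
$|V_{tb}|$ & $\geq0.994$ & $\geq0.990$\\
$(|V_{td}|^2+|V_{ts}|^2)^{1/2}$ & $\leq0.050$ & $\leq0.053$\\
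$\Delta V_t$ & $\leq0.0059$ & $\leq0.0082$\\
$N_{uu}+N_{cc}$ & $\leq4.3\times10^{-3}$ & $\leq4.3\times10^{-3}$\\
$|X_{ut}|^2+|X_{ct}|^2$ & $\leq3.4\times10^{-5}$ & $\leq5.8\times10^{-5}$\\
$\mathrm{Br}(t\to Zu,Zc)$ & $\leq1.6\times10^{-5}$ & $\leq2.7\times10^{-5}$\\
$\mathrm{Br}(t\to Hu,Hc)$ & $\leq4.4\times10^{-6}$ & $\leq7.5\times10^{-6}$\\
\hline\hline
\end{tabular}
\caption{Limits for new up-type quarks heavier than 1.5 TeV.\label{tab:3}}
\end{center}
\end{table}

The limits in Table~\ref{tab:3} are much tighter than those found for an up singlet
in Ref.~\cite{AS}. That numerical gain is due to newer data, while the inequalities
derived here extend the limits to the entire class of models. Within the stated
assumptions, a measurement outside these ranges could not be explained by quark
singlets alone, however many are added.

\appendix

\section{Input parameters}
\label{ap:1}

In loop corrections we use the running mass $m_t=162.6$ GeV, and in decay rates the
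pole mass $172.5$ GeV. The other inputs are $M_W=80.36$ GeV, $M_Z=91.19$ GeV,
$M_H=125.1$ GeV, $G_F=1.1664\times10^{-5}$ GeV$^{-2}$, $v=246.2$ GeV,
$\alpha=1/128$ and $s_W^2=0.2315$. They give $\rho_t=8.29\times10^{-3}$.

\section{The parameters $S$ and $U$}
\label{ap:2}

Unlike $T$, these parameters contain no positive powers of the heavy masses, so we
evaluate them to first order in the mixing. We drop terms suppressed by inverse
powers of the new masses. This includes the mixing-independent vacuum polarisation,
which raises $M_W$ by a few hundredths of an MeV per singlet at most. In loops
containing a top quark we keep the leading order in the external momentum.

Up to ultraviolet terms that cancel, the correlator of two left-handed currents
is \cite{PT}
\begin{equation}
4\pi^2\,\Pi_{ij}(q^2)=\int_0^1dx\left[x(1-x)q^2-\tfrac12\Delta\right]
\log\left[\Delta-x(1-x)q^2\right],
\end{equation}
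with $\Delta=xm_i^2+(1-x)m_j^2$. Let
$p_{ij}=4\pi^2\,\mathrm{Re}\,[\Pi_{ij}(q^2)-\Pi_{ij}(0)]/q^2$. Then
\begin{equation}
p_{ij}=\begin{cases}
\frac16\log m_i^2+\frac1{12}\,, & m_i^2=m_j^2\gg q^2\,,\\[0.1cm]
\frac16\log m_i^2-\frac1{18}\,, & m_i^2\gg m_j^2,\,q^2\,,\\[0.1cm]
\frac16\log q^2-\frac5{18}\,, & m_i=m_j=0\,.
\end{cases}
\end{equation}
For one left-handed and one vector current the analogous quantity is
$p_i=\frac16\log m_i^2$, or $\frac16\log q^2-\frac5{18}$ if $m_i=0$. With $i,j$
running over both sectors,
\begin{align}
S&=\frac{12}{\pi}\Big[\frac14\sum_{i,j}|X_{ij}|^2p_{ij}
-\frac12\sum_i|Q_i|X_{ii}\,p_i\Big]\,,\nonumber\\
U&=\frac{12}{\pi}\Big[\frac12\sum_{\alpha,\sigma}|V_{\alpha\sigma}|^2p_{\alpha\sigma}
-\frac14\sum_{i,j}|X_{ij}|^2p_{ij}\Big]\,,
\end{align}
where $q^2=M_W^2$ in the charged term and $q^2=M_Z^2$ elsewhere.

Define $w_T=|X_{tT}|^2$, $w_T'=|X_{uT}|^2+|X_{cT}|^2$ and
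$w_B=\sum_{\sigma=d,s,b}|X_{\sigma B}|^2$. To first order they add up to $\eta_t$,
$\eta_U$ and $\eta_D$, respectively. Subtracting the SM,
\begin{align}
6\pi S={}&\sum_Tw_T\Big(2\log\frac{m_T^2}{m_t^2}-5\Big)
+\sum_Tw_T'\Big(2\log\frac{m_T^2}{M_Z^2}+\frac43\Big)\nonumber\\
&+\sum_Bw_B\Big(4\log\frac{m_B^2}{M_Z^2}+\frac{14}3\Big)\,,\nonumber\\
6\pi U={}&5\eta_t+6(\eta_U+\eta_D-\delta_B)\log\frac{M_Z^2}{M_W^2}
-\delta_B\Big(6\log\frac{m_t^2}{M_Z^2}+8\Big)\,.
\end{align}
For masses above 1 TeV every term in $S$ is positive. Inserting these expressions
in Eq.~(\ref{ec:MW}) and discarding the second term of $U$, which is non-negative,
\begin{align}
-\frac{\delta_{SU}}{31~\mathrm{MeV}}\leq{}&\sum_Tw_T\Big(\log\frac{m_T^2}{m_t^2}-5.4\Big)
+\sum_Tw_T'\Big(\log\frac{m_T^2}{M_Z^2}+\frac23\Big)\nonumber\\
&+\sum_Bw_B\Big(2\log\frac{m_B^2}{M_Z^2}+\frac73\Big)+8.7\,\delta_B\,.
\end{align}

The doublet rows of the mass matrix satisfy
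$\sum_\alpha|a_\alpha|^2m_\alpha^2=\frac12v^2\,\Tr Y_uY_u^\dagger\leq2\pi v^2$, and
likewise in the down sector. Also $w_T+w_T'\leq|a_T|^2$ and $w_B\leq|b_B|^2$. For
weights with sum $W$, concavity of the logarithm gives
$\sum_iw_i\log m_i^2\leq W\log(\sum_iw_im_i^2/W)$. The first sum is therefore at
most $\eta_t\log(0.065/\eta_t)\leq0.024$. We bound the next two together, using the
larger coefficient for both and $W=\eta_U+\eta_D$:
\begin{equation}
-\frac{\delta_{SU}}{31~\mathrm{MeV}}\leq0.024
+W\Big(2\log\frac{4\pi v^2}{WM_Z^2}+\frac73\Big)+8.7\,\eta_D\,.
\label{ec:SUbound}
\end{equation}
For $W\leq4.3\times10^{-3}$ and $\eta_D\leq3.5\times10^{-3}$ this gives
$\delta_{SU}\geq-4.7$ MeV. If $n_d=0$, the last two terms are replaced by
$\eta_U[\log(2\pi v^2/\eta_UM_Z^2)+2/3]\leq0.043$, and $\delta_{SU}\geq-2.1$ MeV.

\end{document}
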